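\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbf R}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\MC}{{\mathcal{MC}}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Def}{\operatorname{Def}}
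\newcommand{\coDef}{\operatorname{coDef}}
\newcommand{\dgart}{\operatorname{dgart}}
\newcommand{\art}{\operatorname{art}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Br}{\operatorname{Bar}}

\title[Local nilpotence in place of boundedness]
{Deformation theory of objects in derived categories: local nilpotence in place of boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Efimov, Lunts and Orlov described the derived deformations of a DG module $E$ by the Maurer-Cartan equation in $\bR\Hom(E,E)$, assuming that $\Ext^{-1}(E,E)=0$ and that $E$ has a bounded above resolution. We replace boundedness by a condition which is necessary and sufficient: $E$ has a resolution on which a DG model of $\Ext^{>0}(E,E)$ acts locally nilpotently. We prove the dual criterion for co-deformations and determine the DG algebras $\bR\Hom(E,E)$ for which both criteria hold automatically. The first criterion can be tested on cohomology if the Ext algebra is noetherian and bounded below, but not in general.
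\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The deformations of a linear object are expected to be governed by its DG algebra of derived endomorphisms. For a right DG module $E$ over a DG category $\cA$ this was examined by Efimov, Lunts and Orlov \cite{ELO}. Let $P$ be an h-projective and $I$ an h-injective resolution of $E$. The homotopy pseudo-functors $\Def^{\h}(P)$ and $\coDef^{\h}(I)$ are always equivalent to the Maurer-Cartan pseudo-functor of $\bR\Hom(E,E)$. The derived pseudo-functors $\Def(E)$ and $\coDef(E)$ need not be. The comparison theorem \cite[Theorem 11.6]{ELO} concerns their restrictions to the category $\dgart_-$ of artinian DG algebras in degrees $\leq0$. It says that $\Def_-(E)\simeq\Def^{\h}_-(P)$ if $\Ext^{-1}(E,E)=0$ and $E$ has a bounded above h-projective or h-injective resolution. The same holds for $\coDef_-$ with a bounded below resolution.

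In this paper we find the exact range of validity of that theorem. Call a homomorphism $N\to\End(P)$ a {\it positive model} if $N$ is a non-unital DG algebra in degrees $\geq1$ and $H^i(N)\to\Ext^i(E,E)$ is bijective for all $i\geq1$. When $\Ext^{-1}(E,E)=0$, our main result (Theorem \ref{main}) reads as follows.

\medskip

{\it The pseudo-functors $\Def_-(E)$ and $\Def_-^{\h}(P)$ are equivalent if and only if some h-projective resolution of $E$ has a positive model which acts on it locally nilpotently. Otherwise $\Def_-(E)$ is not the Maurer-Cartan pseudo-functor of any DG algebra.}

\medskip

For co-deformations one uses h-injective resolutions, and completeness takes the place of nilpotence. No finiteness or countability is assumed. The theorem also covers the case $\Ext^{-1}(E,E)\neq0$. Then the natural comparison is an equivalence exactly when, in addition, all classes in $\Ext^{-1}(E,E)$ extend to all deformations.

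Although $\Def_-(E)$ is not determined by $\cB=\bR\Hom(E,E)$ \cite[Proposition 11.18]{ELO}, one may ask for which $\cB$ the criterion holds whatever $\cA$ and $E$ are. Theorem \ref{universal} gives the answer, which is the same for deformations and co-deformations: a positive model of $\cB$ must be quasi-isomorphic to a filtered colimit of positively graded DG algebras with finite dimensional cohomology. For a compact $E$ this condition is equivalent to the criterion itself. If $H^{>0}(\cB)$ has at most countable dimension, it says that the model is quasi-isomorphic to a locally nilpotent DG algebra. We do not know whether this last reformulation holds without countability.

If $\Ext^\bullet(E,E)$ is left noetherian and bounded below, it suffices to test local nilpotence on cohomology (Theorem \ref{noeth}). In general neither the cohomology nor the deformations up to any fixed order suffice (Proposition \ref{counter}).

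The closest later work is that of Lurie \cite[Section 5.2]{Lu}. He shows that the space of deformations of an object is a union of components of the Maurer-Cartan space, and that it is the whole space if the object is connective for a left complete t-structure. Pridham \cite{Pr} shows that the Maurer-Cartan equation always governs contraderived deformations, and that these agree with derived ones in the eventually connective case. Both conditions are sufficient but not necessary (Example \ref{exterior}). The hypothesis $\Ext^{\gg0}(E,E)=0$ of Corollary \ref{compact} b) was used for deformations of categories in \cite{BKP}.

That a single Maurer-Cartan element gives a derived deformation precisely when a module over the Koszul dual algebra is torsion (Lemma \ref{koszul}) is a known form of Koszul duality, see \cite{DG}, \cite{Lu}, \cite{Po1}. Our task is to turn these homotopical conditions, one for each Maurer-Cartan element, into a strict condition on one resolution. This is done in Part 1. Comparisons of the same kind for a finitely generated ideal of a commutative ring are studied in \cite{PSY}, \cite{Po2}. Part 2 contains the applications to deformations.

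\part{Modules over cobar algebras}

\section{Positive DG algebras and cobar algebras}

We work over an arbitrary field $k$ and use the notation of \cite{ELO}. In particular $m$ is the maximal ideal of an artinian DG algebra $\cR$, and $i:\cR\to k$ is the augmentation. DG categories are small. Modules over algebras are left modules unless stated otherwise. Subspaces, products and limits are graded.

\subsection{Positive DG algebras}
A {\it positive} DG algebra is a non-unital DG algebra $N$ concentrated in degrees $\geq1$. DG algebras of the form $N^+=k\oplus N$ are called {\it connected}. We identify $N$-modules with $N^+$-modules.

\begin{defi}
An $N$-module $M$ is locally nilpotent if for every finite dimensional subspace $W\subset N$ and every $e\in M$ one has $W^ne=0$ for $n\gg0$. It is locally complete if $M\to\varprojlim M/W^nM$ is bijective for every such $W$. The algebra $N$ is locally nilpotent if every such $W$ is nilpotent.
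\end{defi}

\begin{lemma}\label{elem}
a) Locally nilpotent modules are closed under direct sums and extensions. Locally complete modules are closed under products.

b) Let $W\subset N$ be finite dimensional. Suppose that $M=\varprojlim M/M_n$ for subspaces $M=M_0\supset M_1\supset\dots$ with $WM_n\subset M_{n+1}$. Then $M=\varprojlim M/W^nM$.

c) A DG $N$-module (resp. a connected DG algebra) with bounded above cohomology has a bounded above quotient by an acyclic submodule (resp. ideal).
\end{lemma}

\begin{proof}
Part a) holds because $W^n$ is finite dimensional.

b) We have $W^nM\subset M_n$, so $\bigcap W^nM=0$. An element of $\varprojlim M/W^nM$ is given by a series $\sum_w we_w$ indexed by the words in a basis of $W$. This series converges for the filtration $M_n$, and so does $e'_u=\sum_vve_{uv}$ for every word $u$. Its sum differs from $\sum_{|w|<n}we_w$ by $\sum_{|u|=n}ue'_u\in W^nM$.

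c) For $n\gg0$ divide by the sum of $M^{>n}$ and a complement to the cocycles in $M^n$.
\end{proof}

\subsection{Cobar algebras}
A {\it cobar algebra} is the cobar construction $\Omega=\Omega C=T(V)$, $V=\bar C[-1]$, of a conilpotent DG coalgebra $C$ concentrated in degrees $\geq0$. It is connected. We put $J=\Omega^{>0}$, and $J^n$ denotes the $n$-th power of this ideal. If $\dim C<\infty$, then $C=\cR^*$ with $\cR\in\dgart_-$ and we write $\Omega=\Omega_{\cR}$. We use three standard facts (\cite[Chapter 2]{LV}, \cite[Section 6]{Po1}).
\begin{itemize}
\item Homomorphisms of DG algebras $\Omega_{\cR}\to\cB$ correspond to Maurer-Cartan elements of $\cB\otimes m$.
\item The twisted tensor products $\Omega C\otimes C$ and $C\otimes\Omega C$ are resolutions of $k$.
\item For a positive DG algebra $N$ the map $\Omega\Br(N^+)\to N^+$ is a quasi-isomorphism. Its source is a cobar algebra in our sense.
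\end{itemize}

Refine the coradical filtration $C_j$ of $C$ by inserting $C_{j-1}+dC_j$ between $C_{j-1}$ and $C_j$. This gives a homogeneous basis $X$ of $V$ and an exhaustive filtration $\emptyset=X_0\subset X_1\subset\dots$ with $dX_j\subset k\langle X_{j-1}\rangle$. We fix them. A subset $\lambda\subset X$ is {\it closed} if $d\lambda\subset k\langle\lambda\rangle$. Closed sets are stable under unions and intersections. By induction on $j$, every finite subset of $X_j$ lies in a finite closed set.

The letters $\lambda,\mu$ will denote finite closed sets. Let $V_\lambda$ be the span of $\lambda$, and put $\Omega_\lambda=T(V_\lambda)$, $J_\lambda=\Omega_\lambda^{>0}$. Each $\Omega_\lambda$ has the form $\Omega_{\cR}$, and $\Omega$ is their directed union.

Given a DG category $\cA$, a {\it bimodule} is a DG $\Omega\otimes\cA^{op}$-module. We call it {\it $\cA$-projective} if it is h-projective as a DG $\cA^{op}$-module. We attribute a property of $\Omega$-modules to a bimodule $T$ if all $T(A)$, $A\in\cA$, have it. Let $\Theta$ be the kernel of the multiplication $\Omega\otimes\Omega\to\Omega$. It is the free graded $\Omega$-$\Omega$-bimodule on the elements $x\otimes1-1\otimes x$, $x\in X$. For each bimodule $T$ we get an exact sequence
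\begin{equation}\label{res}
0\to T_1\to T_0\to T\to0,\qquad T_1=\Theta\otimes_\Omega T,\quad T_0=\Omega\otimes T,
\end{equation}
which splits as a sequence of graded $\cA^{op}$-modules.

\begin{lemma}\label{hered}
a) A left or right DG $\Omega$-module which is graded free is h-projective.

b) Let $T'\to Z\to T\to T'[1]$ be a triangle in $D(\Omega\otimes\cA^{op})$, where $T$ and $T'$ are $\cA$-projective. Then $Z$ is isomorphic to an $\cA$-projective bimodule $T''$ which fits into an exact sequence $0\to T'\to T''\to T\to0$.
\end{lemma}

\begin{proof}
If $T$ is $\cA$-projective, then $T_0$ is an h-projective bimodule by adjunction. So is $T_1$, because the sets $X_j$ give it an exhaustive graded split filtration whose subquotients are sums of shifts of $T_0$.

a) Take $\cA=k$. If $T$ is graded free, then \eqref{res} is graded split over $\Omega$. So $T$ is homotopy equivalent to $\Cone(T_1\to T_0)$. Right modules are treated symmetrically.

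b) The morphism $T\to T'[1]$ is represented by a closed map $\Cone(T_1\to T_0)\to T'[1]$. We may take for $Z$ its shifted cone, with underlying graded bimodule $T'\oplus T_0\oplus T_1[1]$. Put $U=T_1[1]$. The component $U\to T_0$ of the differential is injective. Hence $U\oplus dU$ is an acyclic sub-bimodule which meets $T'$ trivially. The quotient $T''=Z/(U\oplus dU)$ is an extension of $T$ by $T'$. It is graded split over $\cA$ since \eqref{res} is, so $T''$ is $\cA$-projective.
\end{proof}

\subsection{Torsion and derived complete modules}
Let $\Omega=\Omega_{\cR}$, and let $\tau\in\Omega\otimes m$ be the universal Maurer-Cartan element. For a DG $\Omega$-module $M$ and a DG $\cR$-module $Y$ let $M\otimes_\tau Y$ be $M\otimes Y$ with the differential $d+\tau$. It has a finite filtration by the subcomplexes $M\otimes m^jY$, with the untwisted subquotients
\begin{equation}\label{filt}
M\otimes(m^jY/m^{j+1}Y).
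\end{equation}
So it preserves quasi-isomorphisms in $M$. For $Y=\cR$ and $Y=\cR^*$ it is a right DG $\cR$-module.

\begin{defi}
A DG $\Omega_{\cR}$-module $M$ is torsion, resp. derived complete, if the natural map
$$(M\otimes_\tau\cR)\otimes^{\bL}_{\cR}k\to M,\qquad\text{resp.}\qquad M\to\bR\Hom_{\cR^{op}}(k,M\otimes_\tau\cR^*),$$
is a quasi-isomorphism. A DG module over an arbitrary cobar algebra is locally torsion (resp. locally derived complete) if it is torsion (resp. derived complete) over every $\Omega_\lambda$.
\end{defi}

\begin{lemma}\label{koszul}
Let $\Omega=\Omega_{\cR}$.

a) The torsion modules form the localizing subcategory of $D(\Omega)$ generated by $k$. It contains the locally nilpotent modules and the modules with bounded above cohomology.

b) If $M$ is torsion and the DG module $F$ is graded free of finite rank, then $\varinjlim_n\Hom_\Omega(J^nF,M)$ is acyclic.

c) The derived complete modules form a triangulated subcategory which is closed under products and contains the locally complete modules.

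d) If $M$ is derived complete and $V\otimes M\to M$ is bijective, then $M$ is acyclic.
\end{lemma}

\begin{proof}
a) Torsion modules form a localizing subcategory which contains every module killed by $J$. A locally nilpotent module is the union of the annihilators of the ideals $J^n$, so it is torsion. By Lemma \ref{elem} c) this covers the modules with bounded above cohomology.

Put $L=\Hom_{\Omega^{op}}(\Omega\otimes_\tau\cR,\Omega)$. This DG $\Omega\otimes\cR$-module is the twisted tensor product $\Omega\otimes\cR^*$. Thus $L\simeq k$ in $D(\Omega)$, and the element $1\otimes i$ defines a quasi-isomorphism of $\cR$-modules $k\to L$. For $S=M\otimes_\tau\cR=\Hom_\Omega(L,M)$ the map in the definition is the composite
$$S\otimes^{\bL}_{\cR}k\stackrel{\sim}{\to}S\otimes^{\bL}_{\cR}L\to M,$$
and the second arrow is $\Omega$-linear. So a torsion module lies in the localizing subcategory generated by $L$.

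b) The modules $J^nF$ are graded free of finite rank. By Lemma \ref{hered} a) the $M$ for which the colimit is acyclic form a localizing subcategory. It contains $k$, for which all transition maps vanish.

c) These modules form a triangulated subcategory, closed under products because $\dim\cR<\infty$. If $JM=0$, then $M\otimes_\tau\cR^*=\Hom_k(\cR,M)$ is h-injective, so $M$ is derived complete. A locally complete module $M$ is the kernel of a surjective endomorphism of $\prod_nM/J^nM$.

d) The right module $\Omega\otimes_\tau\cR^*$ is a graded free resolution of $k$, and so is $\Cone(J\to\Omega)$. Hence $M\otimes_\tau\cR^*$ is quasi-isomorphic to the cone of $J\otimes_\Omega M\to M$. This map is bijective, as $J\otimes_\Omega M=V\otimes M$. So $M\otimes_\tau\cR^*$ is acyclic, and then so is $M$.
\end{proof}

\section{Locally nilpotent and locally complete resolutions}

In this section $\Omega$ is an arbitrary cobar algebra and $\cA$ is a DG category.

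\begin{lemma}\label{key}
Let $M$ be a locally torsion DG $\Omega$-module. Every morphism $\Omega\to M$ in $D(\Omega)$ factors through a locally nilpotent DG module.
\end{lemma}

\begin{proof}
Represent the morphism by a closed map $f$. By induction on $|\lambda|$ we choose integers $n_\lambda\geq1$, with $n_\mu\leq n_\lambda$ for $\mu\subset\lambda$, and $\Omega_\lambda$-linear maps
$$h_\lambda:K_\lambda=\sum_{\mu\subset\lambda}\Omega_\lambda J_\mu^{n_\mu}\to M,\qquad d(h_\lambda)=f|_{K_\lambda},\qquad h_\lambda|_{K_\mu}=h_\mu.$$
We begin with $n_\emptyset=1$ and $K_\emptyset=0$.

For a word $w$ in $X$ let $\langle w\rangle$ be the smallest closed set containing its letters. Call $w$ {\it long} if its length is at least $n_{\langle w\rangle}$, and {\it minimal} if it is long and no proper final segment of it is long. Both notions involve only the $n_\mu$ with $\mu\subset\langle w\rangle$. By monotonicity, $K_\mu$ is spanned by the words in $\mu$ which have a long final segment. Such a word has exactly one minimal final segment. So $K_\mu$ is the graded free $\Omega_\mu$-module on the minimal words in $\mu$. These have length at most $n_\mu$.

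Suppose that the choices have been made for all $\mu\subsetneq\lambda$. In the same way, the left DG ideal $K'=\sum_{\mu\subsetneq\lambda}\Omega_\lambda K_\mu$ of $\Omega_\lambda$ is graded free on the minimal words $w$ with $\langle w\rangle\subsetneq\lambda$. Define an $\Omega_\lambda$-linear map $h':K'\to M$ on these generators by $h'(w)=h_{\langle w\rangle}(w)$. It extends all the $h_\mu$, so $d(h')=f|_{K'}$.

Let $n$ be the maximum of the $n_\mu$, $\mu\subsetneq\lambda$. The module $K'+J_\lambda^n$ is graded free on the generators of $K'$ together with the words in $\lambda$ of length $n$ which are not in $K'$. Extend $h'$ by zero on the new generators. Then $f-d(h')$ is a closed map from $F=(K'+J_\lambda^n)/K'$ to $M$, and $F$ is graded free of finite rank. By Lemma \ref{koszul} b), for some $j$ its restriction to
$$J_\lambda^jF=(K'+J_\lambda^{n+j})/K'$$
has the form $d(g)$. Put $n_\lambda=n+j$ and $h_\lambda=h'+g$. This completes the induction.

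The union $K$ of the $K_\lambda$ is a left DG ideal of $\Omega$, and the $h_\lambda$ define an $\Omega$-linear null-homotopy of $f|_K$. So $f$ factors through $\Omega/K$ in $D(\Omega)$. Given a finite dimensional $W\subset J$ and $a\in\Omega$, choose $\Omega_\lambda$ containing both. Then $W^{n_\lambda}a\subset J_\lambda^{n_\lambda}\subset K$. Thus $\Omega/K$ is locally nilpotent.
\end{proof}

\begin{prop}\label{nil}
A locally torsion bimodule $E$ is isomorphic in $D(\Omega\otimes\cA^{op})$ to a locally nilpotent $\cA$-projective bimodule.
\end{prop}

\begin{proof}
Let $\cL$ be the class of objects isomorphic to such bimodules. By Lemmas \ref{elem} a) and \ref{hered} b) it is a localizing subcategory. Its objects are locally torsion by Lemma \ref{koszul} a). It contains $M\otimes h^A$ for every locally nilpotent DG $\Omega$-module $M$ and every representable module $h^A$. Morphisms $M\otimes h^A\to E'$ correspond to morphisms $M\to E'(A)$ in $D(\Omega)$. Hence, by Lemma \ref{key}, every locally torsion bimodule $E'$ receives a morphism from an object of $\cL$ which is surjective on cohomology.

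Choose such a morphism $P_0\to E$. Given $P_j\to E$ with $P_j\in\cL$, its fibre $F_j$ is locally torsion. Choose $T_j\to F_j$ surjective on cohomology with $T_j\in\cL$, and extend $P_j\to E$ to $P_{j+1}=\Cone(T_j\to P_j)$. The kernel of $H(P_j)\to H(E)$ dies in $H(P_{j+1})$. So $E$ is the homotopy colimit of the $P_j$, and $E\in\cL$.
\end{proof}

The dual statement requires a different argument.

\begin{prop}\label{compl}
A locally derived complete bimodule $E$ is isomorphic in $D(\Omega\otimes\cA^{op})$ to a locally complete bimodule which is h-injective as a DG $\cA^{op}$-module.
\end{prop}

\begin{proof}
By \eqref{res} we may replace $E$ by a bimodule $F$ whose underlying graded bimodule has the form $\Omega\otimes U$. It embeds in
$$\hat F=\varprojlim F/J^nF=\prod_{n\geq0}V^{\otimes n}\otimes U,$$
which is locally complete by Lemma \ref{elem} b). Consider the DG sub-bimodules $F\subset G\subset\hat F$ such that $G/F$ is acyclic and the quotient $Z=\hat F/G$ satisfies
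\begin{equation}\label{inj}
V\otimes Z\to Z\quad\text{is injective.}
\end{equation}
The bimodule $G=F$ is one of them, and both conditions pass to unions of chains. Choose a maximal $G$. The bimodule $Z$ is locally derived complete, because $G$ and $\hat F$ are.

Fix $\lambda$ and put $Y=\bigcap_nJ_\lambda^nZ$. We claim that $Y=0$. An element of $Y$ can be written, for each $n$, as $\sum_{x\in\lambda}xz_x$ with $z_x\in J_\lambda^nZ$. By \eqref{inj} the $z_x$ do not depend on $n$. So $V_\lambda\otimes Y\to Y$ is bijective. Next, $Z$ is a quotient of the $J_\lambda$-adically complete module $\hat F$, whence $Z/Y=\varprojlim Z/J_\lambda^nZ$. By Lemmas \ref{elem} b) and \ref{koszul} c), the module $Z/Y$ is derived complete over $\Omega_\lambda$, and therefore so is $Y$. By Lemma \ref{koszul} d), $Y$ is acyclic.

Put $Y'=\Omega Y\subset Z$. Since $Y=V_\lambda Y$, every element of $\Omega\otimes_{\Omega_\lambda}Y$ comes from some $V^{\otimes n}\otimes Y$, and this space injects into $Z$ by \eqref{inj}. So $Y'=\Omega\otimes_{\Omega_\lambda}Y$. It is acyclic by Lemma \ref{hered} a), as $\Omega$ is a graded free right $\Omega_\lambda$-module. Moreover $VY'=Y'$, which implies that $Z/Y'$ satisfies \eqref{inj}. The maximality of $G$ gives $Y'=0$, and the claim follows.

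The claim says that $G$ is closed in $\hat F$ for the filtration $J_\lambda^n\hat F$. So $G$ is complete for the induced filtration. As this holds for all $\lambda$, Lemma \ref{elem} b) shows that $G$ is locally complete.

Finally put $I=\Hom_{\cA^{op}}(\mathbb B,G)$, where $\mathbb B$ is the bar resolution of the diagonal bimodule of $\cA$. The map $G\to I$ is $\Omega$-linear and is an h-injective resolution over $\cA$. As a graded $\Omega$-module, $I(A)$ is a product of shifts of modules $G(A')$. Hence it is locally complete.
\end{proof}

\section{Cobar algebras which are locally torsion over themselves}

In the next proof a null-homotopy on an ideal produces a multiplicative structure modulo its square. A related phenomenon was found by Burklund \cite{Bu}, by a different method.

\begin{prop}\label{factor}
Let $\Omega$ be a cobar algebra which is locally torsion as a module over itself.

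a) For every $\lambda$ there is $\mu\supset\lambda$ such that the inclusion factors as $\Omega_\lambda\to\cC_\lambda\to\Omega_\mu$, where $\cC_\lambda$ is a connected DG algebra with finite dimensional cohomology and $H^1(\cC_\lambda)\to H^1(\Omega_\mu)$ is injective.

b) $\Omega$ is a filtered colimit of connected DG algebras with finite dimensional cohomology.

c) If $X$ is at most countable, then $J$ is quasi-isomorphic to a locally nilpotent positive DG algebra.
\end{prop}

\begin{proof}
a) Put $\Omega_\lambda^e=\Omega_\lambda\otimes\Omega_\lambda^{op}$. Since $\lambda$ is finite, the filtration used in Lemma \ref{hered} shows that $\Omega_\lambda$ is compact in $D(\Omega_\lambda^e)$, and that $k$ is a compact left and right $\Omega_\lambda$-module. So $k=k\otimes k$, and then every $J_\lambda^n$, is compact in $D(\Omega_\lambda^e)$. By Lemma \ref{koszul} b),
$$\varinjlim_n\Hom_{D(\Omega_\lambda^e)}(J_\lambda^n,\Omega)
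=\Hom_{D(\Omega_\lambda^e)}\Bigl(\Omega_\lambda,\varinjlim_n\Hom_{\Omega_\lambda}(J_\lambda^n,\Omega)\Bigr)=0.$$
Hence for some $n\geq1$ the inclusion $J_\lambda^n\to\Omega$ is zero in $D(\Omega_\lambda^e)$. By compactness so is $J_\lambda^n\to\Omega_\mu$ for some $\mu\supset\lambda$.

We now work with $\Omega_\lambda$-$\Omega_\mu$-bimodules, so that $\Omega_\mu$ plays the role of $\cA$. By adjunction $J_\lambda^n\otimes_{\Omega_\lambda}\Omega_\mu\to\Omega_\mu$ is zero in the derived category. So $\Omega_\mu$ is a direct summand of its cone $\Omega_\mu/J_\lambda^n\Omega_\mu$. Let $T$ be an h-projective resolution of this cone over $(\Omega_\lambda/J_\lambda^n)\otimes\Omega_\mu^{op}$. It is $\Omega_\mu$-projective. The telescope of the idempotent presents $\Omega_\mu$ as the cone of an endomorphism of a countable sum of copies of $T$. By Lemma \ref{hered} b), $\Omega_\mu$ is isomorphic to an $\Omega_\mu$-projective bimodule $T'$ with $J_\lambda^{2n}T'=0$.

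Choose an h-projective bimodule $F$ with quasi-isomorphisms $g_1:F\to\Omega_\mu$ and $g_2:F\to T'$. They are homotopy equivalences of right $\Omega_\mu$-modules. Let $\End$ denote endomorphisms of such modules. Following Keller \cite[Proposition 8.3]{ELO}, let $\cE_j\subset\End(\Cone(g_j))$ consist of the endomorphisms which preserve the target of $g_j$. Its projections to the endomorphism algebras of the source and of the target of $g_j$ are surjective quasi-isomorphisms. Hence
$$\cC=\cE_1\times_{\End(F)}\cE_2\times_{\End(T')}\Omega_\lambda/J_\lambda^{2n}$$
is quasi-isomorphic to the finite dimensional DG algebra $\Omega_\lambda/J_\lambda^{2n}$. The actions of $\Omega_\lambda$ on the two cones define a homomorphism $\Omega_\lambda\to\cC$. Its composite with the projection $\rho:\cC\to\End(\Omega_\mu)=\Omega_\mu$ is the inclusion.

Let $Z\subset\cC^1$ be the space of cocycles killed by $\rho$. It meets the image of $\Omega_\lambda$ trivially. Choose a complement $U$ to $Z$ in $\cC^1$ which contains the degree one part of that image, and put $\cC_\lambda=k\oplus U\oplus\cC^{\geq2}$. Then $H^j(\cC_\lambda)=H^j(\cC)$ for $j\geq2$. The map $\rho$ embeds $H^1(\cC_\lambda)$ in the space of degree one cocycles of $\Omega_\mu$, which is finite dimensional and equal to $H^1(\Omega_\mu)$.

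b) Consider the category of the DG algebras $\cC_\lambda$ and their homomorphisms over $\Omega$. For all large $\mu$ it contains the morphism $\cC_\lambda\to\Omega_\mu\to\cC_\mu$. This morphism kills the kernel of $\cC_\lambda\to\Omega$, so any two parallel morphisms to $\cC_\lambda$ have the same composite with it. Hence the category is filtered, and the colimit is $\Omega$.

c) By a), $\Omega$ is now the colimit of a sequence $\cC_1\to\cC_2\to\dots$ of connected DG algebras with finite dimensional cohomology, in which the maps are injective on $H^1$. We construct a commutative diagram of connected DG algebras and quasi-isomorphisms $\cC_j\leftarrow\cC'_j\to\cD_j$ with each $\cD_j$ bounded. Start with $\cC_0=\cC_0'=\cD_0=k$.

Factor $\cC'_j\to\cC_{j+1}$ as a semi-free extension $\cC'_j\subset\cC'_{j+1}$ followed by a quasi-isomorphism. To do so, adjoin cocycles for a basis of the cokernel on cohomology, and then repeatedly kill a basis of the kernel. Injectivity on $H^1$ is preserved at each step, so all new generators have positive degree. Let $\cD'$ be the pushout of $\cD_j\leftarrow\cC'_j\to\cC'_{j+1}$. Then $\cC'_{j+1}\to\cD'$ is a quasi-isomorphism: at each step filter by the number of new generators and apply the K\"unneth formula. Let $\cD_{j+1}$ be a bounded quotient of $\cD'$ as in Lemma \ref{elem} c).

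In the limit $J$ is quasi-isomorphic to $\varinjlim\cD_j^{>0}$, which is locally nilpotent.
\end{proof}

\part{Deformation functors}

\section{Effective Maurer-Cartan elements}

Let $E$ be a DG $\cA^{op}$-module. By a {\it resolution} of $E$ we mean an h-projective or h-injective DG module $F$ with an isomorphism $F\simeq E$ in $D(\cA^{op})$. Put $\cB=\End(F)$. A Maurer-Cartan element $\alpha\in\cB\otimes m$ defines the DG $\cA_{\cR}^{op}$-modules $S_\alpha=F\otimes\cR$ and $T_\alpha=F\otimes\cR^*$ with the differential $d+\alpha$. By \cite[Propositions 4.7, 6.1]{ELO} this gives equivalences $\Def^{\h}(F)\simeq\MC(\cB)\simeq\coDef^{\h}(F)$. Recall that $\Def_{\cR}(E)$ is the groupoid of objects $S\in D(\cA_{\cR}^{op})$ with an isomorphism $\bL i^*S\simeq E$. The groupoid $\coDef_{\cR}(E)$ is defined with $\bR i^!$ in place of $\bL i^*$.

\begin{defi}
The element $\alpha$ is effective if $\bL i^*S_\alpha\to i^*S_\alpha$ is a quasi-isomorphism. It is co-effective if $i^!T_\alpha\to\bR i^!T_\alpha$ is one. The module $E$ is effective (resp. co-effective) if all Maurer-Cartan elements over all $\cR\in\dgart_-$ are.
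\end{defi}

The first two properties are gauge invariant. The last two do not depend on $F$, by \cite[Corollary 8.6]{ELO}. The functors $\bL i^*$ and $\bR i^!$ may be computed at each $A\in\cA$ separately \cite[Example 3.13]{ELO}. So for $\cR\in\dgart_-$, {\it the element $\alpha$ is effective (resp. co-effective) if and only if the corresponding homomorphism $\Omega_{\cR}\to\cB$ makes every $F(A)$ torsion (resp. derived complete).}

We need the following facts from the proof of \cite[Proposition 11.2]{ELO}. If $F$ is h-projective, then $\alpha$ is effective if and only if $S_\alpha$ is h-projective. The effective elements form a full pseudo-subfunctor of $\MC(\cB)$, and the morphism $\gamma:\alpha\mapsto S_\alpha$ from it to $\Def(E)$ is full and essentially surjective. The same holds for h-injective $F$, co-effective elements and $\coDef(E)$. The hypothesis $\Ext^{-1}(E,E)=0$ enters that proof only to show that $\gamma$ is faithful. The exact condition for this is as follows.

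\begin{lemma}\label{faith}
The functor $\gamma_{\cR}$ is faithful if and only if $\Ext^{-1}(S,S)\to\Ext^{-1}(E,E)$ is surjective for all $S\in\Def_{\cR}(E)$. The same holds for co-deformations.
\end{lemma}

\begin{proof}
Let $\alpha$ be effective and let $K$ be the kernel of the surjection $\End(S_\alpha)\to\cB$. The automorphisms of $\alpha$ are the classes $1+u$ with $u\in H^0(K)$. Such a class becomes the identity in $\Def_{\cR}(E)$ if and only if $u$ dies in $H^0(\End(S_\alpha))$. Now use the long exact sequence. For co-deformations replace $S_\alpha$ by $T_\alpha$.
\end{proof}

In the next two proofs we use induction on $\dim\cR$. If $m\neq0$, we choose a nonzero homogeneous cocycle $\epsilon$ in the last nonzero power of $m$ and put $\bar\cR=\cR/k\epsilon$. The first statement is the usual obstruction argument, as in \cite[Theorem 8.1]{ELO}.

\begin{lemma}\label{lift}
Let $\psi:\cC\to\cB$ be a homomorphism of DG algebras which is bijective on $H^{>0}$, and let $\cR\in\dgart_-$. Then every Maurer-Cartan element $\alpha\in\cB\otimes m$ is gauge equivalent to the image of one in $\cC\otimes m$. If $\cR$ is concentrated in degree zero, it suffices that $\psi$ be surjective on $H^1$ and injective on $H^2$.
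\end{lemma}

\begin{proof}
Gauge transformations lift from $\bar\cR$ to $\cR$. So we may assume that $\alpha\equiv\psi(\beta)$ modulo $\epsilon$, where $\beta\in(\cC\otimes m)^1$ satisfies the Maurer-Cartan equation modulo $\epsilon$. The cocycle $d\beta+\beta^2\in\cC\otimes\epsilon$ maps to $d(\psi(\beta)-\alpha)$. Since $\psi$ is injective on $H^{2-\deg\epsilon}$, we can correct $\beta$ to a Maurer-Cartan element. Then $\psi(\beta)-\alpha$ is a cocycle in $\cB\otimes\epsilon$. Since $\psi$ is surjective on $H^{1-\deg\epsilon}$, a further correction makes it a coboundary $du$ with $u\in\cB\otimes\epsilon$. Then $1+u$ is the required gauge transformation.
\end{proof}

The second statement rules out accidental equivalences. It is a groupoid version of the tangent complex criterion \cite[Proposition 1.2.10]{Lu}.

\begin{prop}\label{abstract}
If $\Def_-(E)$ (resp. $\coDef_-(E)$) is equivalent to $\MC_-(\cC)$ for some DG algebra $\cC$, then $E$ is effective (resp. co-effective).
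\end{prop}

\begin{proof}
Take $F$ h-projective. Let $\cR_1\to\cR_0\leftarrow\cR_2$ be homomorphisms in $\dgart_-$, the first one surjective. For $\Phi=\MC_-(\cC)$ the functor to the 2-fibre product
$$\Phi(\cR_1\times_{\cR_0}\cR_2)\to\Phi(\cR_1)\times_{\Phi(\cR_0)}\Phi(\cR_2)$$
is essentially surjective, because gauge transformations lift from $\cR_0$ to $\cR_1$. So the same is true for $\Phi=\Def_-(E)$.

Let $\alpha\in\cB\otimes m$ be a Maurer-Cartan element whose image $\bar\alpha$ over $\bar\cR$ is effective. Put $\cR_1=\cR\oplus k\eta$, with $d\eta=\epsilon$ and $\eta^2=m\eta=\eta m=0$. Put $\cR_0=\cR_1/m=k\oplus k\eta$. Then $\cR=\cR_1\times_{\cR_0}k$. Let $\alpha_1$ be $\alpha$ considered over $\cR_1$. The maps $\cR_1\to\bar\cR$ and $S_{\alpha_1}\to S_{\bar\alpha}$ are quasi-isomorphisms, so $\alpha_1$ is effective. Its image over $\cR_0$ is zero.

Apply essential surjectivity to the object $(S_{\alpha_1},F,\mathrm{id})$, and recall that $\gamma$ is full and essentially surjective. We obtain an effective $\beta\in\cB\otimes m$ and a gauge transformation $g$ from $\beta$ to $\alpha$ over $\cR_1$, whose image $1+b\otimes\eta$ over $\cR_0$ is the identity in the derived category. Thus $b=dc$ for some $c\in\cB$. Since $m\eta=\eta m=0$, the element $g-d(c\otimes\eta)$ is again a gauge transformation from $\beta$ to $\alpha$. It lies in $1+\cB\otimes m$. Hence $\alpha$ is effective.

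For co-deformations take $F$ h-injective and use the quasi-isomorphism $T_{\bar\alpha}\to T_{\alpha_1}$.
\end{proof}

\section{The comparison theorem}

\begin{defi}
A positive model of a DG algebra $\cB$ is a homomorphism $N\to\cB$ from a positive DG algebra which is bijective on $H^{>0}$. A positive model of a resolution $F$ is a positive model of $\End(F)$.
\end{defi}

Positive models exist: take the sum of $\cB^{\geq2}$ and a complement to $d\cB^0$ in $\cB^1$.

\begin{theo}\label{main}
Let $\cA$ be a DG category and $E$ a DG $\cA^{op}$-module.

1) The following conditions are equivalent:

a) $E$ is effective;

b) there is an h-projective resolution $P$ of $E$ with a positive model $N$ such that all the $N$-modules $P(A)$, $A\in\cA$, are locally nilpotent.

They follow from the next condition, and are equivalent to it if $\Ext^{-1}(E,E)=0$:

c) $\Def_-(E)\simeq\MC_-(\cC)$ for some DG algebra $\cC$.

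2) Let $F$ be any h-projective resolution of $E$. Passing to the derived category defines an equivalence $\Def_-^{\h}(F)\to\Def_-(E)$ if and only if b) holds and every class in $\Ext^{-1}(E,E)$ extends to every $S\in\Def_{\cR}(E)$, $\cR\in\dgart_-$.

3) Both statements remain true if ``effective'', ``h-projective'', ``locally nilpotent'' and $\Def$ are replaced by ``co-effective'', ``h-injective'', ``locally complete'' and $\coDef$.
\end{theo}

\begin{proof}
1) Assume b). By Lemma \ref{lift} it suffices to consider Maurer-Cartan elements which come from $N\otimes m$. For these $\Omega_{\cR}$ acts on $P(A)$ through $N^+$. So $P(A)$ is locally nilpotent over $\Omega_{\cR}$, hence torsion by Lemma \ref{koszul} a). This proves a).

Assume a). Choose an h-projective resolution $F$ with a positive model $N_0$, and put $\Omega=\Omega\Br(N_0^+)$. Then $F$ is a bimodule, and $J\to\End(F)$ is a positive model. Each restriction $\Omega_\lambda\to\End(F)$ is a Maurer-Cartan element over some $\cR\in\dgart_-$. So $F$ is locally torsion. By Proposition \ref{nil} it is isomorphic in $D(\Omega\otimes\cA^{op})$ to a locally nilpotent $\cA$-projective bimodule $P$. The action of a cocycle of $\Omega$ on the underlying object of $D(\cA^{op})$ is natural in the bimodule. Hence $J\to\End(P)$ is also a positive model. This proves b).

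Condition c) implies a) by Proposition \ref{abstract}. If $\Ext^{-1}(E,E)=0$, then a) implies c) with $\cC=\End(F)$, by Lemma \ref{faith}.

2) The morphism $\gamma$ is defined on all of $\MC_-(\End(F))\simeq\Def^{\h}_-(F)$ exactly when $E$ is effective. It is full and essentially surjective. Apply 1) and Lemma \ref{faith}.

3) Repeat the argument with Lemma \ref{koszul} c) and Proposition \ref{compl} in place of Lemma \ref{koszul} a) and Proposition \ref{nil}.
\end{proof}

A bounded above module over a positive algebra is locally nilpotent, and a bounded below one is locally complete. The proof that b) implies a) applies to resolutions of either kind. So we recover \cite[Theorem 11.6]{ELO}.

\begin{example}\label{exterior}
Let $\cA$ be the exterior algebra on generators $x_1,x_2,\dots$ of degree one, with zero differential, and let $E=\cA$. The positive model $\cA^{>0}$ is a locally nilpotent algebra. So $\Def_-(E)\simeq\MC_-(\cA)\simeq\coDef_-(E)$.

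Here $H^j(E)=\Ext^j(E,E)\neq0$ for all $j\geq0$. Moreover, the homotopy colimit of $E\stackrel{x_1}{\to}E[1]\stackrel{x_2}{\to}E[2]\to\dots$ is nonzero. It lies in $\bigcap_nD^{\leq n}$ for every t-structure in which $E$ is bounded above. So no such t-structure is left complete.
\end{example}

There is a version for the category $\art$ of artinian algebras concentrated in degree zero.

\begin{theo}
The following conditions are equivalent:

a) all Maurer-Cartan elements over all $\cR\in\art$ are effective;

b) there are an h-projective resolution $P$ of $E$, a positive DG algebra $N$ and a homomorphism $N\to\End(P)$, bijective on $H^1$ and injective on $H^2$, such that all $P(A)$ are locally nilpotent.

The same holds with the replacements of Theorem \ref{main}, 3).
\end{theo}

\begin{proof}
That b) implies a) follows as before, from the last assertion of Lemma \ref{lift}. For the converse replace $\Omega$ in the previous proof by $\Omega C$, where $C\subset\Br(N_0^+)$ is the subcoalgebra of cocycles of degree zero. Its finite dimensional coaugmented subcoalgebras are dual to objects of $\art$. An element $v\in\Omega$ of degree one is a linear combination of generators. If $dv\in\Omega C$, then the linear part of $dv$ vanishes, so $v\in\Omega C$. Hence $\Omega C\to\Omega$ is bijective on $H^1$ and injective on $H^2$. The rest of the proof is unchanged.
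\end{proof}

\begin{remark}
On the whole category $\dgart$ the natural comparison fails for every $E$ which is not acyclic. Take $\cR=k[\epsilon]/(\epsilon^2)$ with $\deg\epsilon=1$, and $\alpha=1\otimes\epsilon$. Then $S_\alpha$ and $T_\alpha$ are acyclic, so $\alpha$ is neither effective nor co-effective.
\end{remark}

\section{Objects with a given DG algebra $\bR\Hom(E,E)$}

\begin{theo}\label{universal}
Let $\cB$ be a DG algebra with a positive model $N$. The following conditions are equivalent:

a) the right DG $\cB$-module $\cB$ is effective;

b) every DG module $E$, over any DG category, for which the DG algebra $\bR\Hom(E,E)$ is quasi-isomorphic to $\cB$, is effective;

c) every such $E$ is co-effective;

d) $N$ is quasi-isomorphic to a filtered colimit of positive DG algebras with finite dimensional cohomology.

If $H^{>0}(\cB)$ has at most countable dimension, they are also equivalent to

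e) $N$ is quasi-isomorphic to a locally nilpotent positive DG algebra.
\end{theo}

\begin{proof}
Clearly b) implies a). Also e) implies d), because a locally nilpotent DG algebra is the directed union of its finite dimensional DG subalgebras.

Assume a) and put $\Omega=\Omega\Br(N^+)$. The $\Omega$-module $\cB$ is locally torsion. So is the cone of $\Omega\to\cB$, whose cohomology is bounded above. Hence $\Omega$ is locally torsion over itself, and Proposition \ref{factor} b) gives d). In the countable case first replace $N$ by a quasi-isomorphic DG subalgebra of at most countable dimension. Then Proposition \ref{factor} c) gives e).

Assume d). Say that a DG algebra $\cC$ has property (U) if every DG $\cC$-module is both torsion and derived complete for every homomorphism $\Omega_{\cR}\to\cC$. By Lemma \ref{lift}, (U) passes from $\cC$ to $\cC'$ along any homomorphism $\cC\to\cC'$ which is bijective on $H^{>0}$. Along a quasi-isomorphism it also passes back, since every DG $\cC$-module is then quasi-isomorphic to a restricted one. A bounded connected DG algebra has (U), because a power of $J\subset\Omega_{\cR}$ kills all its modules. By Lemma \ref{elem} c) so has a connected DG algebra with bounded cohomology. Finally (U) passes to filtered colimits, as each Maurer-Cartan element comes from some term. Therefore $N^+$, $\cB$ and every DG algebra quasi-isomorphic to $\cB$ have (U). This gives b) and c).

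Assume c). Let $\cA$ have two objects $a,b$, with
$$\End(a)=k,\quad\End(b)=\cB,\quad\Hom(a,b)=\cB^*=\Hom_k(\cB,k),\quad\Hom(b,a)=0.$$
The module $E=h^b$ is h-projective, $\End(E)=\cB$ and $E(a)=\cB^*$. A Maurer-Cartan element $\alpha\in\cB\otimes m$ is the same as a Maurer-Cartan element $-\alpha\in\cB^{op}\otimes m^{op}$. The module $T_\alpha(a)$ is the linear dual of the deformation $S_{-\alpha}$ of $\cB^{op}$ over $\cR^{op}$. Under this duality the map $i^!\to\bR i^!$ is the transpose of $\bL i^*\to i^*$. So $\cB^{op}$ satisfies a). Then $N^{op}$ satisfies d), and hence so does $N$.
\end{proof}

\begin{cor}\label{compact}
a) A compact object $E\in D(\cA^{op})$ is effective if and only if $\bR\Hom(E,E)$ satisfies the conditions of Theorem \ref{universal}. In that case it is also co-effective.

b) Any $E$ with $\Ext^j(E,E)=0$ for $j\gg0$ is effective and co-effective.

For the effective objects in a) and b) with $\Ext^{-1}(E,E)=0$ one has
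$$\Def_-(E)\simeq\MC_-(\bR\Hom(E,E))\simeq\coDef_-(E).$$
\end{cor}

\begin{proof}
Let $F$ be an h-projective resolution of a compact effective $E$. Put $\cB=\End(F)$ and fix $\Omega_{\cR}\to\cB$. The objects $G$ for which $\bR\Hom(G,F)$ is torsion form a thick subcategory. It contains all $h^A$, hence $F$. So $\cB$ satisfies condition a) of the theorem. The remaining assertions of a) are conditions b) and c) of the theorem. In case b), Lemma \ref{elem} c) gives e), hence d). The last assertion follows from Theorem \ref{main} and \cite[Corollary 8.4]{ELO}.
\end{proof}

\section{Relation between effectivity and the algebra $\Ext^\bullet(E,E)$}

By Theorem \ref{main}, if $E$ is effective, then $\Ext^{>0}(E,E)$ acts locally nilpotently on each $H^\bullet(E(A))$. We now examine the converse.

\subsection{The noetherian case}

\begin{theo}\label{noeth}
Assume that the graded algebra $H=\Ext^\bullet(E,E)$ is left noetherian and bounded below. Then $E$ is effective if and only if $H^{>0}$ acts locally nilpotently on $H^\bullet(E(A))$ for all $A\in\cA$.
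\end{theo}

\begin{proof}
Only sufficiency remains to be proved. Choose a finite dimensional $W\subset H^{>0}$ with $H^{>0}\subset HW$. If $W$ lies in degrees $\leq q$, then $H^{>jq}\subset HW^{j+1}$ by induction on $j$. So every element of $H^\bullet(E(A))$ generates a bounded $H$-module. Let $\cB=\End(F)$ for a resolution $F$. Call a DG $\cB$-module $M$ {\it locally bounded} if every element of $H^\bullet(M)$ generates a bounded $H$-module. It suffices to show that such an $M$ is torsion for every $\Omega_{\cR}\to\cB$.

Put $I=\bigoplus_n\Hom_k(\cB,H^n(M))$, where $H^n(M)$ is placed in degree $n$. Each summand has bounded above cohomology, so $I$ is torsion and locally bounded. The $H$-module $H^\bullet(I)$ is a sum of injectives, hence injective since $H$ is noetherian. Therefore
$$\Hom_{D(\cB)}(M',I)=\Hom_H(H^\bullet(M'),H^\bullet(I))$$
for all $M'$. Indeed, both sides are cohomological functors which take sums to products and agree on the shifts of $\cB$. The projections onto the $H^n(M)$ define an embedding of $H^\bullet(M)$ in $\prod_n\Hom_k(H,H^n(M))$. It lands in the direct sum because $M$ is locally bounded. So there is a triangle $M_1\to M\to I$ in which $M_1$ is locally bounded and $M_1\to M$ is zero on cohomology.

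Choose $\ell$ with $m^\ell=0$. By iteration we get morphisms $M_\ell\to\dots\to M_1\to M$, each of which is zero on cohomology and has a torsion cone. Let $Y$ be the cone of a semi-free resolution $Q\to k$ of the left $\cR$-module $k$. A module $M'$ is torsion if and only if $M'\otimes_\tau Y$ is acyclic. So $M_\ell\otimes_\tau Y\to M\otimes_\tau Y$ is a quasi-isomorphism. On the other hand, each of the $\ell$ morphisms is zero on the cohomology of the subquotients \eqref{filt}. Hence it raises the induced filtration of the cohomology by one, and the composite is zero on cohomology. (This is Kelly's argument \cite{Ke}.) Thus $M\otimes_\tau Y$ is acyclic.
\end{proof}

\subsection{Effectivity is not determined by the algebra $\Ext^\bullet(E,E)$}

Fix $n\geq1$. Let $C$ be the coalgebra, in degree zero, spanned by the words in $x,y$ which do not contain $yx^ny$, with the deconcatenation coproduct. It is the graded dual of $\Lambda=k\langle x,y\rangle/(yx^ny)$. Put $\cB=\Omega C$ and $H=H^\bullet(\cB)$. We consider $\cB$, and $H$ with the zero differential, as right modules over themselves. These two compact objects have the same Ext algebra, acting in the same way on their cohomology.

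\begin{prop}\label{counter}
a) The product on $H^{>0}$ is zero, and the module $H$ is effective.

b) The module $\cB$ is not effective. Some Maurer-Cartan element over an algebra in $\art$ fails to be effective.

c) If $\cR\in\dgart_-$ and $m^{n+1}=0$, then every Maurer-Cartan element of $\cB\otimes m$ is effective.
\end{prop}

\begin{proof}
a) The DG algebra $\cB=\bigoplus_w\cB_w$ has a weight grading by the free monoid on $x,y$, and $H^j_w$ is dual to $\Tor_j^\Lambda(k,k)_w$. The augmentation ideal of $\Lambda$ is $x\Lambda\oplus y\Lambda$. The right annihilator of $x$ is zero. Those of $y$ and of $x^ny$ are both equal to $x^ny\Lambda$. This gives the minimal resolution of $k$. So $H^{>0}$ has a basis consisting of one class of weight $x$ and degree one, and one class of weight $c_j=y(x^ny)^{j-1}$ and degree $j$ for each $j\geq1$. No product of two of these words is again one of them. Hence the product on $H^{>0}$ vanishes, and Theorem \ref{main} applies to $H$.

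b) Let $C'\subset C$ be the finite dimensional subcoalgebra spanned by the words $x^a$ and $x^ayx^b$ with $0\leq a,b\leq n$. It contains every basis word of $C$ which is a subword of some $c_j$. So $\Omega C'$ and $\cB$ agree in the weights $c_j$, and $H^j(\Omega C')\to H^j(\cB)$ is nonzero for all $j\geq1$. The $j$-th power of the augmentation ideal of $\Omega C'$ is $(\Omega C')^{\geq j}$. Its inclusion into $\cB$ is therefore never null-homotopic. By Lemma \ref{koszul} b), $\cB$ is not torsion over $\Omega C'$.

c) Let $\nu(w)$ be the least number of factors needed to write $w$ as a product of the words $x$ and $c_j$. This function is subadditive, and $\cB_w$ is acyclic if $\nu(w)\geq2$. So $\cN=\bigoplus_{w\neq\emptyset}\cB_w\otimes m^{\nu(w)}$ is a DG subalgebra of $\cB\otimes m$. Put $\cN_j=\cN+\cB^{>0}\otimes m^j$.

A Maurer-Cartan element $\alpha$ lies in $\cN_1$ for degree reasons. If $\alpha\in\cN_j$, then $\alpha^2\in\cN_{j+1}$. So $\alpha$ is a cocycle in the acyclic complex
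$$\cN_j/\cN_{j+1}=\bigoplus_{\nu(w)>j}\cB_w\otimes m^j/m^{j+1}.$$
Hence a gauge transformation in $1+\cB^{>0}\otimes m^j$ moves $\alpha$ into $\cN_{j+1}$. We may thus assume that $\alpha\in\cN$.

Choose a contraction $(\iota,p,h)$ of $\cB$ onto $H$ which preserves weights. By the homological perturbation lemma $S_\alpha$ is homotopy equivalent, over $\cR$, to $H\otimes\cR$ with the differential
$$1\otimes d_{\cR}+\delta,\qquad\delta=\sum_{j\geq0}\pm\, p\,\alpha(h\alpha)^j\iota.$$
The operator $\delta$ maps $H_w\otimes\cR$ into $\bigoplus_{u\neq\emptyset}H_{uw}\otimes m^{\nu(u)}$. Suppose that $u,w$ are nonempty and that $H_w$ and $H_{uw}$ are both nonzero. Then $u$ is a power of $yx^n$, so $\nu(u)=n+1$ and $m^{\nu(u)}=0$. Thus $\delta$ vanishes on $H^{>0}\otimes\cR$. So our module is an extension of $\cR$ by the free DG module $H^{>0}\otimes\cR$. Hence $S_\alpha$ is h-projective over $\cR$, and $\alpha$ is effective.
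\end{proof}

\end{document}
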